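\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\poly}{\mathrm{poly}}

\title{Near-Efficient Allocation for Gross Substitutes\\ in Sublogarithmically Many Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A market has $m$ items and $n$ bidders whose private valuations are gross substitutes. We ask how many rounds of communication it takes to find an allocation with a $1-\eps$ fraction of the optimal welfare. We give an ascending auction that needs only about $d/\eps^2$ rounds when every item is contested by at most $d$ bidders, and we show how to thin any market until $d=\poly(1/\eps)$. For every fixed $\eps>0$ this gives:
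\begin{itemize}
\item A $(1-\eps)$-approximation in $O(\log m/\log\log m)$ rounds of polynomial communication in the model of Dobzinski, Nisan and Oren (2014). To our knowledge, no protocol with polylogarithmically many rounds was known to beat $1-1/e$ for general gross substitutes.
\item A $(1-\eps)$-approximation without a central planner in $O(\log\Delta/\log\log\Delta)$ rounds, where $\Delta$ is the maximum degree of the bidder--item graph. This is optimal: Kuhn, Moscibroda and Wattenhofer showed that as many rounds are needed for any constant approximation, even with unit-demand bidders.
\end{itemize}
Neither bound depends on the magnitude of the values.
\end{abstract}

\section{Introduction}

\paragraph{Gross Substitutes.}
In a combinatorial auction, $m$ items are to be divided among $n$ bidders so as to maximize the \emph{welfare}, which is the sum of the bidders' values for their bundles. A valuation is \emph{gross substitutes} (GS) if raising the prices of some items never makes the bidder give up one of the others (see Section~\ref{sec:prelim}). Additive, unit-demand and weighted matroid rank valuations are all GS. The class is the standard setting in which markets clear. An ascending auction converges to an efficient allocation~\cite{KC82}, and no larger class containing the unit-demand valuations guarantees a Walrasian equilibrium~\cite{GS99}. Bidders cannot simply report their valuations, since GS valuations have no short description, even an approximate one~\cite{BH11}.

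\paragraph{Models of Interaction.}
Dobzinski, Nisan and Oren~\cite{DNO14} proposed to measure how much \emph{interaction} a market needs. In each round of their \emph{blackboard} model, all bidders simultaneously post a message of polynomial length. At the end, a planner who sees only the board chooses an allocation.

We also consider a more restrictive \emph{local} model, which has no board and no planner. A bidder is adjacent to the items that have positive value to her. In one round, each bidder sends a message to each adjacent item, and each item replies to each adjacent bidder. Everyone knows an upper bound $\Delta$ on the degrees of this graph. In both models we allow public random coins, and we do not consider incentives.

\paragraph{The Question.}
For unweighted unit-demand bidders, a natural auction gives a $(1-\eps)$-approximation in $O(\log n/\eps^2)$ rounds~\cite{DNO14}. That paper left the weighted case open, and it has since been solved~\cite{LKK23}. For bidders who want bundles, the protocols of~\cite{DNO14} reach only a polylogarithmic factor. Parallel algorithms for submodular maximization~\cite{BRS19,CQ19,ENV19} improve this to $1-1/e-\eps$ in polylogarithmically many rounds. The general methods that come arbitrarily close to the optimum for GS bidders~\cite{KC82,NS06,PW17} have round bounds that grow polynomially with the market. Is a logarithmic amount of interaction enough for near-efficiency in \emph{every} GS market? We show that it is, and that slightly less suffices.

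\paragraph{An Auction with Proportional Markups.}
A standard way to bound the length of an auction is to process all conflicts in one batch, and to argue that a round with many conflicts raises the total price substantially~\cite{ALT21,BT24}. For general valuations, neither the number nor the price of the contested items measures the loss, because a nearly free item may be essential to the bidder who loses it. We therefore let each bidder bid her marginal surplus, and we mark up each item by an $\eps$ fraction of the winning bid. If at most $d$ bidders compete for each item, then a round raises the total price by at least $\eps/d$ times the unrealized surplus, whatever the scale of the values.

The rest of the work is to make $d$ a constant. We do this with $\poly(1/\eps)$ calls to a constant-factor approximation. Between the calls, each item sets its own price by a rule whose error is purely multiplicative. This is what keeps the number of calls independent of the size of the market.

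\paragraph{Our Results.}
Our main theorem holds in the local model.\footnote{Throughout, $\tilde O(\cdot)$ hides factors polylogarithmic in $1/\eps$ only. We assume that $\Delta,m\ge 16$.}

\begin{theorem}\label{thm:local}
There is a randomized local protocol for GS bidders that obtains expected welfare at least $(1-\eps)\OPT$ in
$\tilde O(\eps^{-3})\cdot\frac{\log\Delta}{\log\log\Delta}+\tilde O(\eps^{-5})$ rounds.
\end{theorem}

\begin{remark}\label{rem:tight}
For fixed $\eps$ this bound is optimal. Any constant-factor distributed approximation of maximum matching needs $\Omega(\log\Delta/\log\log\Delta)$ rounds~\cite{KMW16}. That bound holds on average over random identifiers, so public coins do not help. It applies to unit-demand bidders with $0/1$ values by a standard reduction. Run the protocol on the bipartite double cover of a graph. The resulting matching projects to a subgraph of maximum degree two, and a constant fraction of its edges can be turned into a matching in $O(1)$ randomized rounds.
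\end{remark}

On a blackboard, one preliminary round brings $\Delta$ down to $m$.

\begin{theorem}\label{thm:board}
There is a randomized blackboard protocol for GS bidders that obtains expected welfare at least $(1-\eps)\OPT$ in
$\tilde O(\eps^{-3})\cdot\frac{\log m}{\log\log m}+\tilde O(\eps^{-5})$ rounds. Each bidder posts $O(m)$ numbers per round.
\end{theorem}

For comparison, XOS bidders need $\Omega(\log m/\log\log m)$ blackboard rounds even for a polylogarithmic approximation~\cite{Assadi17}. We prove no blackboard lower bound for GS bidders here. When the bidders are few, the auction alone gives a bound that does not depend on $m$.

\begin{theorem}\label{thm:few}
There is a deterministic blackboard protocol for $n$ GS bidders that obtains welfare at least $(1-\eps)\OPT$ in $O(n/\eps^2)$ rounds.
\end{theorem}

In all three protocols, a bidder only has to compute values and demanded sets, and she sends $O(1)$ numbers per item in each round. Appendix~\ref{app:bits} bounds the length of these numbers.

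\paragraph{Related Work.}
Lower bounds on interaction for unit-demand bidders who send short messages appear in~\cite{ANRW15,BO17}. Assadi, Liu and Tarjan~\cite{ALT21} gave a bipartite matching auction with $O(1/\eps^2)$ phases. Blikstad and Tu~\cite{BT24} gave a batched auction for matroid intersection. Our Lemma~\ref{lem:rounds} uses the total-price argument of these two papers. Price increments proportional to a bidder's utility appear in the matching auction of Zheng and Henzinger~\cite{ZH23}. Huang and Kobayashi~\cite{HK26} and Terao~\cite{Terao26} recently gave sequential auctions for weighted matroid intersection in which an element costs more to acquire than to keep. These results concern linear objectives over matroids, and they do not cover general GS valuations. Maximizing a single GS valuation under a cardinality constraint in few adaptive rounds was studied in~\cite{KQBS20}.

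In the local model, approximation schemes for matching are known with $2^{O(1/\eps)}\log\Delta/\log\log\Delta$ rounds in the unweighted case~\cite{BCGS17}, and with roughly $\eps^{-3}\log\Delta$ rounds in the weighted case~\cite{Harris19}. In Section~\ref{sec:offers} we save the factor $\log\log\Delta$ by the kind of two-case argument used in~\cite{BCS17,BCGS17}. We control the resale of items by geometric growth, as in streaming algorithms~\cite{CK15}. Solving a packing program by regret minimization is standard~\cite{AHK12}, but the usual analysis needs logarithmically many iterations, which we cannot afford.

\section{Preliminaries}\label{sec:prelim}

Let $M$ be the set of items. For $p\in\R^M$ we write $p(S)=\sum_{e\in S}p_e$, and for a number $x$ we write $x^+=\max\{x,0\}$.

\paragraph{Valuations.}
Every valuation $v:2^M\to\R_{\ge0}$ is monotone and has $v(\emptyset)=0$. We write $v(X\mid S)=v(X\cup S)-v(S)$ and omit braces around single items. The valuation is \emph{submodular} if $v(e\mid S)\ge v(e\mid S')$ whenever $S\subseteq S'$. An \emph{allocation} gives disjoint bundles to the bidders, and $\OPT$ is the largest welfare of an allocation. The following is immediate from the definition of submodularity.

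\begin{fact}\label{fact:sub}
Let $v$ be submodular.
\begin{enumerate}
\item[(a)] Order a set $S$ as $e_1,\dots,e_\ell$, and let $a_{e_j}=v(e_j\mid\{e_1,\dots,e_{j-1}\})$. Then $a(S)=v(S)$, and $a(X)\le v(X)$ for all $X\subseteq S$.
\item[(b)] For all sets $X$ and $Q$, we have $v(X)\le v(Q)+\sum_{e\in X}v(e\mid Q)$.
\end{enumerate}
\end{fact}

\paragraph{Demand and Substitutes.}
A set is \emph{demanded} at prices $q\in\R^M_{\ge0}$ if it maximizes $v(S)-q(S)$. The valuation $v$ is \emph{GS} if the following holds. Whenever $D$ is demanded at $q$ and $q'\ge q$, some set demanded at $q'$ contains $\{e\in D:q'_e=q_e\}$. Restricting a GS valuation to a subset of the items leaves it GS, since this is the same as pricing the other items prohibitively. We use two known properties.

\begin{fact}[\cite{GS99,AM02}]\label{fact:gs}
A GS valuation $v$ is submodular. Moreover, $U(q)=\max_S\,(v(S)-q(S))$ satisfies $U(q)+U(q')\ge U(q\vee q')+U(q\wedge q')$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.
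\end{fact}

For prices $p\geq 0$, let $v^p(S)=\max_{X\subseteq S}\,(v(X)-p(X))$. This is the utility of being allowed to shop in $S$.

\begin{lemma}\label{lem:shop}
If $v$ is GS, then $v^p$ is a submodular valuation.
\end{lemma}
\begin{proof}
Clearly $v^p$ is monotone and $v^p(\emptyset)=0$. Let $p^S$ equal $p$ on $S$, and elsewhere equal a constant larger than $v(M)$ and than every $p_e$. Then $v^p(S)=U(p^S)$. Since $p^S\wedge p^{S'}=p^{S\cup S'}$ and $p^S\vee p^{S'}=p^{S\cap S'}$, the lemma follows from Fact~\ref{fact:gs}.
\end{proof}

\paragraph{Restricted Markets.}
A \emph{restricted market} $E=(E_1,\dots,E_n)$ allows bidder $i$ to receive only items of $E_i$. It has \emph{competition} $d$ if every item lies in at most $d$ of the sets $E_i$. A \emph{fractional allocation} in $E$ assigns weights $y_{i,X}\ge0$ to the bundles $X\subseteq E_i$, such that
\[
\sum_X y_{i,X}\le1\ \text{ for each bidder } i,\qquad \sum_{i}\sum_{X\ni e}y_{i,X}\le1\ \text{ for each item } e.
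\]
Its value is $\sum_{i,X}y_{i,X}v_i(X)$, and $Z(E)$ denotes the largest such value. No allocation in $E$ has welfare above $Z(E)$.

\section{The Auction}\label{sec:auction}

The auction maintains an allocation $(H_1,\dots,H_n)$. Each item $e$ stores the price $p_e$ paid by its owner and the bid $b_e$ with which it was last won. The owner may keep it for $p_e$, while anyone else must pay $p_e+\eps b_e$. In each iteration, all bidders extend their holdings to demanded sets and bid on the new items. All items that received bids then change hands at once. The details are in Algorithm~\ref{alg:auction}.

\begin{algorithm}[ht]
\caption{Auction with proportional markups}\label{alg:auction}
\DontPrintSemicolon
\KwIn{A restricted market $E$ with GS bidders and competition $d$, and $\eps\in(0,1)$.}
$H_i\gets\emptyset$ for all $i$, and $p_e,b_e\gets0$ for all $e$.\;
\For{$t=1,\dots,R=\lceil d/\eps^2\rceil$}{
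  \ForEach{bidder $i$}{
    For $e\in E_i$, let $q_i(e)=p_e$ if $e\in H_i$, and $q_i(e)=p_e+\eps b_e$ otherwise.\;
    Choose $D_i\supseteq H_i$ that is demanded at $q_i$ among the subsets of $E_i$.\label{line:demand}\;
    Write $D_i\setminus H_i=\{e_1,e_2,\dots\}$. On $e_j$, bid $v_i(e_j\mid H_i\cup\{e_1,\dots,e_{j-1}\})-q_i(e_j)$.\;
  }
  \ForEach{item $e$ that received a bid}{
    $p_e\gets p_e+\eps b_e$, and then $b_e\gets$ the highest bid on $e$.\;
    Move $e$ to a highest bidder.\;
  }
}
\Return the allocation held at the start of iteration $\tau$, for a public uniform $\tau\in\{1,\dots,R\}$.\;
\end{algorithm}

We first check that the algorithm is well defined.

\begin{claim}\label{claim:keep}
The set $D_i$ on Line~\ref{line:demand} always exists, and all bids are nonnegative.
\end{claim}
\begin{proof}
We use induction on the iterations. Initially $H_i$ is empty, so $D_i$ exists. Whenever $D_i$ exists, each $e\in D_i$ satisfies $v_i(e\mid D_i\setminus\{e\})\ge q_i(e)$. By submodularity the bids are then nonnegative, so no price $q_i(e)$ decreases during the iteration.

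The new holdings of $i$ are contained in $D_i$, and her prices for them have not changed. Indeed, an item that she kept received no bid, and an item that she won now has as $p_e$ the price that she faced before. By the GS property, her new holdings lie in a set that is demanded at her new prices.
\end{proof}

Let $W=\sum_iv_i(H_i)$ be the current welfare. It pays for both the prices and the winning bids.

\begin{claim}\label{claim:pay}
Before and after every iteration, $\sum_e(p_e+b_e)\le W$.
\end{claim}
\begin{proof}
An item that has been won always has an owner afterwards, so unowned items have $p_e=b_e=0$. Order $H_i$ by the iteration in which each item was last won, breaking ties by the order of bidding. For $e\in H_i$, the sum $p_e+b_e$ equals the marginal value used in the winning bid. This marginal was taken with respect to a set that contains all predecessors of $e$ in $H_i$. By submodularity, $p_e+b_e$ is at most the marginal value of $e$ given its predecessors. Summing over $e\in H_i$ gives $\sum_{e\in H_i}(p_e+b_e)\le v_i(H_i)$.
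\end{proof}

Let $G$ be the sum of all bids in an iteration, including the losing ones. The next lemma shows that $G$ controls the loss of welfare.

\begin{lemma}\label{lem:dual}
In each iteration, the welfare $W$ at its start satisfies $Z(E)\le(1+\eps)W+G$.
\end{lemma}
\begin{proof}
All prices below are taken at the start of the iteration. Let $U_i=v_i(D_i)-q_i(D_i)\ge0$. The bids of $i$ telescope to $U_i-(v_i(H_i)-p(H_i))$. Since unowned items have price zero, $\sum_iU_i=W-p(M)+G$. Every $X\subseteq E_i$ satisfies
\[
v_i(X)\le U_i+q_i(X)\le U_i+\sum_{e\in X}(p_e+\eps b_e).
\]
Averaging with the weights of an optimal fractional allocation gives
\[
Z(E)\le\sum_iU_i+p(M)+\eps\, b(M)=W+G+\eps\, b(M).
\]
Finally, $b(M)\le W$ by Claim~\ref{claim:pay}.
\end{proof}

\paragraph{Number of Rounds.}
It remains to show that $G$ is small in a typical iteration.

\begin{lemma}\label{lem:rounds}
Algorithm~\ref{alg:auction} takes $O(d/\eps^2)$ local rounds, and its output has expected welfare at least $(1-2\eps)Z(E)$.
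\end{lemma}
\begin{proof}
Each iteration takes one round. Consider the total asking price $\Phi=\sum_e(p_e+\eps b_e)$. It starts at zero, and by Claim~\ref{claim:pay} it never exceeds $Z(E)$. An iteration raises $\Phi$ by $\eps$ times the sum of the winning bids. An item receives at most $d$ bids, so the increase is at least $\eps G/d$. Hence the average of $G$ over the $R$ iterations is at most $dZ(E)/(\eps R)\le\eps Z(E)$. Lemma~\ref{lem:dual} now gives
\[
\E[W]\ge\frac{1-\eps}{1+\eps}\,Z(E)\ge(1-2\eps)Z(E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Run the auction with $E_i=M$, $d=n$ and accuracy $\eps/2$. The state of each item can be read off the board. The bidders also post $v_i(H_i)$ in every iteration, and the planner returns the best of the $R$ allocations instead of a random one.
\end{proof}

\section{Reducing the Competition}

We now find a restricted market with competition $\poly(1/\eps)$ that retains almost all of the welfare. Section~\ref{sec:offers} gives a constant-factor approximation, and Section~\ref{sec:thin} uses it as a black box.

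\subsection{A Constant-Factor Approximation}\label{sec:offers}

\begin{lemma}\label{lem:const}
For submodular valuations $u_1,\dots,u_n$, there is a local protocol with $O(\log\Delta/\log\log\Delta)$ rounds whose allocation has expected welfare at least $\OPT/16$.
\end{lemma}

In this subsection, $\OPT$ refers to the valuations $u_i$. Let $w_e=\max_iu_i(e)$, and ignore the items with $w_e=0$. Set
\[
L=\lceil\log_2(8\Delta)\rceil,\qquad \Lambda=\lceil\sqrt{L+1}\,\rceil,\qquad \theta_{e,j}=2^{j-L}w_e\quad(0\le j\le L).
\]
We call $j$ a \emph{level} and $\theta_{e,j}$ its \emph{threshold}.

An item may be sold several times, and it belongs to its last buyer. It records the marginal value $s_e$ of its last sale. Its current level $\lambda_e$ is the largest $j$ with $\theta_{e,j}\le s_e$, or $-1$ if there is none. Bidder $i$ evaluates marginals against the set $Q_i$ of everything that she has ever bought. The \emph{candidates} for level $j$ of item $e$ are
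\[
C_{e,j}=\{i: u_i(e\mid Q_i)\ge\theta_{e,j}\}.
\]
These sets only shrink over time.

Trying all levels would be too slow. Instead, the \emph{menu} of $e$ consists of the levels $j>\lambda_e$ such that either $j$ is a multiple of $\Lambda$ or $j\le\lambda_e+\Lambda$. Since $L<\Lambda^2$, the menu has at most $2\Lambda$ entries. Algorithm~\ref{alg:offers} gives the protocol, in which each iteration takes $O(1)$ rounds. Its parameters are
\[
K=\sqrt\Lambda,\qquad g=\lceil 8K\Lambda\rceil,\qquad h=\left\lceil\frac{\log(32\Delta)}{\log K}\right\rceil .
\]
Note that $g=O(\log^{3/4}\Delta)$ and $h=O(\log\Delta/\log\log\Delta)$.

\begin{algorithm}[ht]
\caption{Random offers}\label{alg:offers}
\DontPrintSemicolon
$Q_i\gets\emptyset$ for all $i$, and $s_e\gets0$ for all $e$.\;
\For{$2(g+h)$ iterations}{
  Each bidder $i$ reports $u_i(e\mid Q_i)$ to each adjacent item $e$.\;
  \ForEach{item $e$ with a nonempty menu, independently}{
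    Pick a uniform level $j$ from the menu.\;
    If $C_{e,j}\neq\emptyset$, offer $e$ at threshold $\theta_{e,j}$ to a uniform bidder in $C_{e,j}$.\;
  }
  \ForEach{bidder $i$, scanning her offers in a fixed order of the items}{
    If $u_i(e\mid Q_i)$ is at least the threshold of the offer, buy $e$: set $s_e\gets u_i(e\mid Q_i)$ and add $e$ to $Q_i$.\;
  }
}
\Return the allocation that gives each sold item to its last buyer.\;
\end{algorithm}

Call level $j$ of item $e$ \emph{settled} if $s_e\ge\theta_{e,j}$ or $C_{e,j}=\emptyset$. A sale only increases $s_e$, so a settled level stays settled.

\begin{claim}\label{claim:settle}
Each fixed level of each fixed item is settled at the end with probability at least $7/8$.
\end{claim}
\begin{proof}
Fix $e$ and $j$. We first prove the following statement, conditioned on any history.
\begin{quote}
$(*)$ If $j$ is guaranteed to stay on the menu until it is settled, then it is settled within the next $g+h$ iterations with probability at least $15/16$.
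\end{quote}

Consider an iteration that starts with $j$ unsettled, and write $C=C_{e,j}$. For $i\in C$, let $\mathcal E_i$ be the event that $u_i(e\mid Q_i)\ge\theta_{e,j}$ still holds when the scan of $i$ reaches the position of $e$. This event is defined whether or not $e$ is offered to $i$. It depends only on the offers of earlier items, so it is independent of the choices of $e$. Let $\pi$ be the average of $\Pr[\mathcal E_i]$ over $i\in C$, which is determined by the state at the start of the iteration. Two things hold.
\begin{enumerate}
\item[(i)] With probability at least $\pi/(2\Lambda)$, the item is offered at level $j$ and bought. This settles $j$.
\item[(ii)] A bidder remains in $C$ only if $\mathcal E_i$ occurs. So the expected size of $C$ after the iteration is at most $\pi|C|$.
\end{enumerate}

Let $Y_t$ indicate that $j$ is unsettled after $t$ iterations, and let $C_t$ be its candidate set at that time. Among those of the first $t$ iterations that start with $j$ unsettled, let $g_t$ count the ones with $\pi\ge1/K$, and let $h_t$ count the others. By (i) and (ii), respectively,
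\[
Y_t\Bigl(1-\frac1{2K\Lambda}\Bigr)^{-g_t}\qquad\text{and}\qquad Y_t\,|C_t|\,K^{h_t}
\]
are nonnegative supermartingales. They start at no more than $1$ and $\Delta$. If $Y_t=1$ at $t=g+h$, then $|C_t|\ge1$, and either $g_t\ge g$ or $h_t\ge h$. By Markov's inequality, this has probability at most
\[
\exp\Bigl(-\frac{g}{2K\Lambda}\Bigr)+\Delta K^{-h}\le \exp(-4)+\frac1{32}\le\frac1{16}.
\]
This proves $(*)$.

Now let $j$ be arbitrary, and let $j_0$ be the largest multiple of $\Lambda$ with $j_0\le j$. Statement $(*)$ applies to $j_0$ during the first $g+h$ iterations. Suppose that $j_0$ is then settled. If $C_{e,j_0}=\emptyset$, then $C_{e,j}=\emptyset$ too. Otherwise $\lambda_e\ge j_0$, so $j\le\lambda_e+\Lambda$ from then on, and $(*)$ applies to $j$ during the remaining iterations. A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:const}]
Let $s=\sum_es_e$ at the end. By Fact~\ref{fact:sub}(a), the output has welfare at least $s$.

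Each sale of $e$ strictly increases $\lambda_e$, and a sale that leaves the item at level $j<L$ has value below $\theta_{e,j+1}$. The sales before the last one therefore have total value at most $2s_e$. The values of the purchases of $i$ add up to $u_i(Q_i)$, so
\begin{equation}\label{eq:resale}
\sum_iu_i(Q_i)\le3s .
\end{equation}

Fix an optimal allocation $(O_i)$. Apply Fact~\ref{fact:sub}(a) to each $O_i$ to get numbers $o_e\le w_e$ with $o(M)=\OPT$, where $o_e=0$ for unallocated items. Call $e$ \emph{small} if $o_e<2\theta_{e,0}$.

We claim that $w(M)\le\Delta\cdot\OPT$. To see this, assign each item to a bidder who attains $w_e$, and let each bidder keep the best of her at most $\Delta$ items. Since $2\theta_{e,0}\le w_e/(4\Delta)$, the small items have total $o$-value at most $\OPT/4$.

For every other item, let $j(e)$ be the largest level whose threshold is at most $o_e/2$. As $o_e\le w_e$, we have $j(e)<L$, and so this threshold exceeds $o_e/4$. Let $F$ be the set of these items for which $j(e)$ is settled at the end. Claim~\ref{claim:settle} gives
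\[
\E[o(F)]\ge\tfrac78\cdot\tfrac34\,\OPT\ge\tfrac58\,\OPT .
\]

Let $F_1$ consist of the items $e\in F$ with $s_e\ge\theta_{e,j(e)}$, and let $F_2=F\setminus F_1$. Then $o(F_1)\le4s$. For $e\in F_2\cap O_i$ there are no candidates at level $j(e)$, so $u_i(e\mid Q_i)<o_e/2$. Both parts of Fact~\ref{fact:sub} now give
\[
o(F_2\cap O_i)\le u_i(F_2\cap O_i)\le u_i(Q_i)+\tfrac12\,o(F_2\cap O_i).
\]
Summing over $i$ and using \eqref{eq:resale}, we get $o(F_2)\le6s$. Thus $o(F)\le10s$, and $\E[s]\ge\OPT/16$.
\end{proof}

\subsection{Thinning the Market}\label{sec:thin}

Assume that $1/\eps\geq2$ is an integer, and set
\[
k=\lceil16\ln(1/\eps)\rceil,\qquad A=k^2/\eps^2,\qquad T=A/\eps .
\]
We run $T$ phases. In each phase the items announce prices, and the bidders choose profitable bundles that use every item at most $k$ times. Each bidder then \emph{reports} to each item of her bundle how much it contributed. At the end, an item keeps its $T$ largest reports. Giving weight $1/T$ to each phase will then yield a fractional allocation.

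The prices steer the bidders away from items that are being overused. For an item $e$, let $N^e_t(\theta)$ be the number of its reports in phases $1,\dots,t$ that exceed $\theta$. Its price in phase $t$ is
\begin{equation}\label{eq:price}
p^t_e=\int_0^\infty\varphi\bigl(N^e_{t-1}(\theta)-(t-1)\bigr)\,d\theta,
\qquad\text{where}\quad \varphi(x)=\min\bigl\{1,\,(x/A-1)^+\bigr\}.
\end{equation}
Thus a value $\theta$ contributes to the price only once the reports above $\theta$ are more than $A$ ahead of the supply. Algorithm~\ref{alg:thin} gives the whole procedure.

\begin{algorithm}[ht]
\caption{Thinning a GS market}\label{alg:thin}
\DontPrintSemicolon
\For{$t=1,\dots,T$}{
  Each item announces its price $p_e=p_e^t$ from \eqref{eq:price}, and each bidder sets $B_i\gets\emptyset$.\;
  \For{$k$ repetitions}{
    Run Algorithm~\ref{alg:offers} on the valuations $u_i(S)=v_i^{p}(S\mid B_i)$.\label{line:call}\;
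    Add the bundle allocated to $i$ to $B_i$.\;
  }
  Each bidder chooses $S_i^t\subseteq B_i$ maximizing $v_i(S_i^t)-p(S_i^t)$.\;
  She applies Fact~\ref{fact:sub}(a) to $v_i$ and $S_i^t$, and reports the marginal $a^t_{ie}$ to each $e\in S_i^t$.\;
}
Each item keeps its $T$ largest reports, or all of them if it has fewer.\;
Let $X_i^t$ be the set of $e\in S_i^t$ that kept the report $a^t_{ie}$.\;
\Return the restricted market with $E_i=\bigcup_tX_i^t$.\;
\end{algorithm}

By Lemma~\ref{lem:shop}, the valuations on Line~\ref{line:call} are submodular. They give no value to items that are not adjacent to the bidder, so Lemma~\ref{lem:const} applies with the same $\Delta$. Each repetition allocates an item at most once, so an item receives at most $k$ reports per phase.

The analysis bounds the following quantity from both sides:
\[
\ell_e^t=p_e^t+\sum_{i:\,e\in S_i^t}\bigl(a^t_{ie}-p_e^t\bigr)^+ .
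\]

\begin{claim}\label{claim:phase}
In each phase, conditioned on the earlier phases, $\E\bigl[\sum_e\ell_e^t\bigr]\ge(1-\eps)\OPT$.
\end{claim}
\begin{proof}
Let $(O_i)$ be an optimal allocation, and let $\Gamma=\sum_iv_i^p(O_i)\ge\OPT-p(M)$. Let $P_r$ be the value of $\sum_iv_i^p(B_i)$ after $r$ repetitions. In the next repetition, the allocation $(O_i)$ has welfare $\sum_iv_i^p(O_i\mid B_i)\ge\Gamma-P_r$ by monotonicity. Lemma~\ref{lem:const} therefore gives
\[
\E[\Gamma-P_{r+1}]\le\tfrac{15}{16}\,\E[\Gamma-P_r].
\]
As $P_0=0$ and $\Gamma\ge0$, it follows that $\E[P_k]\ge(1-\eps)\Gamma$. Moreover, $P_k=\sum_i\sum_{e\in S_i^t}(a^t_{ie}-p_e)$, so $\sum_e\ell_e^t\ge p(M)+P_k$. Finally, $p(M)+(1-\eps)\Gamma\ge(1-\eps)\OPT$.
\end{proof}

The upper bound holds for each item separately and has no additive term. This is why $T$ can be independent of the number of items and of the range of the values.

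\begin{claim}\label{claim:regret}
Let $\sigma_e$ be the sum of the reports kept by $e$. Then $\sum_{t=1}^T\ell_e^t\le(1+3\eps)\sigma_e$.
\end{claim}
\begin{proof}
We omit the index $e$. For each $\theta\ge0$, define
\[
x_t=N_t(\theta)-t,\qquad \nu_t=N_t(\theta)-N_{t-1}(\theta),\qquad \pi_t=\varphi(x_{t-1}).
\]
Then $p^t=\int_0^\infty\pi_t\,d\theta$ and $0\le\pi_t\le1$. So every report $a$ satisfies $(a-p^t)^+\le\int_0^a(1-\pi_t)\,d\theta$, and hence
\[
\ell^t\le\int_0^\infty\bigl(\pi_t+(1-\pi_t)\nu_t\bigr)\,d\theta .
\]
On the other hand, $\sigma=\int_0^\infty\min\{N_T(\theta),T\}\,d\theta$. It therefore suffices to prove, for each fixed $\theta$ and with $N=N_T(\theta)$, that
\begin{equation}\label{eq:theta}
\sum_{t=1}^T\bigl(\pi_t+(1-\pi_t)\nu_t\bigr)\le(1+3\eps)\min\{N,T\}.
\end{equation}

If $N\le A$, then every $\pi_t$ is zero, and the left side equals $N=\min\{N,T\}$. So suppose that $N>A$. Since $x_t-x_{t-1}=\nu_t-1$, the left side of \eqref{eq:theta} equals
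\[
N-\sum_{t=1}^T\varphi(x_{t-1})(x_t-x_{t-1}).
\]
Let $\Psi(x)=\int_0^x\varphi$. The function $\varphi$ is $(1/A)$-Lipschitz and $|x_t-x_{t-1}|\le k$, so
\[
\Psi(x_t)-\Psi(x_{t-1})\le\varphi(x_{t-1})(x_t-x_{t-1})+\frac{k^2}{2A}.
\]
We also have $\Psi(x_0)=0$ and $\Psi(x_T)\ge(N-T-2A)^+$. The left side of \eqref{eq:theta} is thus at most
\[
\min\{N,\,T+2A\}+\frac{Tk^2}{2A}.
\]
As $A=\eps T$, the first term is at most $(1+2\eps)\min\{N,T\}$. The second term equals $\eps A/2$, which is at most $\eps\min\{N,T\}$ because $N>A$. This proves \eqref{eq:theta}.
\end{proof}

\begin{lemma}\label{lem:thin}
Algorithm~\ref{alg:thin} takes $O(kT\log\Delta/\log\log\Delta)$ local rounds. It returns a restricted market $E$ with competition $T$ such that $\E[Z(E)]\ge(1-4\eps)\OPT$.
\end{lemma}
\begin{proof}
The algorithm calls Algorithm~\ref{alg:offers} $kT$ times and uses $O(kT)$ further rounds. Each item keeps at most $T$ reports, so the competition is at most $T$. For the same reason, giving weight $1/T$ to every bundle $X_i^t$ defines a fractional allocation in $E$. By Fact~\ref{fact:sub}(a) and Claim~\ref{claim:regret},
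\[
Z(E)\ge\frac1T\sum_{t,i}v_i(X_i^t)\ge\frac1T\sum_e\sigma_e\ge\frac1{(1+3\eps)T}\sum_{t,e}\ell_e^t .
\]
By Claim~\ref{claim:phase}, the right side has expectation at least $\frac{1-\eps}{1+3\eps}\OPT\ge(1-4\eps)\OPT$.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Run Algorithm~\ref{alg:thin}, and then run Algorithm~\ref{alg:auction} on its output with $d=T$. By Lemmas~\ref{lem:rounds} and~\ref{lem:thin}, the expected welfare is at least $(1-2\eps)(1-4\eps)\OPT\ge(1-6\eps)\OPT$ for $\eps\le1/6$. The number of rounds is
\[
O\Bigl(kT\cdot\frac{\log\Delta}{\log\log\Delta}+\frac{T}{\eps^2}\Bigr),
\]
where $k=O(\log(1/\eps))$ and $T=O(\eps^{-3}\log^2(1/\eps))$. Replacing $\eps$ by $1/\lceil6/\eps\rceil$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:board}]
In the first round, every bidder posts her value for each single item. Each item \emph{retains} the $\min\{m,n\}$ bidders who value it most. We restrict each valuation to the items that retained its bidder. The restricted valuations are GS, and their bidder--item graph has maximum degree at most $m$.

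This restriction does not change $\OPT$. Suppose that an optimal allocation gives $e$ to a bidder $i$ whom $e$ did not retain. Then $e$ retained $m$ bidders, and at most $m-1$ of them hold an item. So one of them, say $i'$, has an empty bundle. Moving $e$ to $i'$ gains $v_{i'}(e)\ge v_i(e)$, and by submodularity it loses at most $v_i(e)$. Repeating this step gives an optimal allocation that respects the restriction.

Now simulate the protocol of Theorem~\ref{thm:local} with $\Delta=m$. The bidders post the messages that they would send to the items. Items have no private input, so everyone can compute their replies from the board and the public coins. In particular, the planner can compute the final allocation.
\end{proof}

\appendix
\section{Message Lengths and Local Computation}\label{app:bits}

\paragraph{Message Lengths.}
Suppose that all values are integers at most $V$, and that $1/\eps$ is an integer. The reports in Algorithm~\ref{alg:thin} are marginals of the $v_i$, so they are integers at most $V$. The integrand in \eqref{eq:price} is a multiple of $1/A$, changes only at integers, and vanishes for $\theta\ge V$. Hence the prices are multiples of $1/A$ in $[0,V]$, and so are the marginals used in Algorithm~\ref{alg:offers}. A threshold needs $L=O(\log\Delta)$ further bits.

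In iteration $t$ of Algorithm~\ref{alg:auction}, induction shows that all prices and bids are multiples of $\eps^t$. They lie in $[0,V]$, because $p_e+b_e$ is either zero or a marginal value. So every number in Theorems~\ref{thm:local} and~\ref{thm:board} has $O(\log(V\Delta))+\poly(1/\eps)$ bits. In Theorem~\ref{thm:few}, every number has $O(\log V)+\poly(n/\eps)$ bits.

\paragraph{Local Computation.}
To evaluate $v_i^p(S)$, the bidder finds a demanded set with the items outside $S$ priced prohibitively. To carry out Line~\ref{line:demand} of Algorithm~\ref{alg:auction}, she sets her prices on $H_i$ to zero, finds a demanded subset of $E_i$, and adds $H_i$ to it. The result is the most profitable superset of $H_i$ at the prices $q_i$, and by Claim~\ref{claim:keep} it is demanded at $q_i$.

\end{document}
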